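\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}{\widetilde{n}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}

\begin{document}

\title[Rarefaction waves of the Navier-Stokes-Poisson system]{A short proof of the stability of rarefaction waves of the Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan and Liu proved that quasineutral rarefaction waves of arbitrary strength are asymptotically stable for the one-dimensional Navier-Stokes-Poisson system, both for ions under the Boltzmann relation and for two fluids. We give one short proof of both theorems. Boltzmann electrons are treated as a fluid of zero mass and viscosity, and a single exact energy identity provides dissipation for the first derivatives of all unknowns. The electron density is never expanded, and no term is absorbed by the smallness of the solution. The two viscosities may be arbitrary positive constants.
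\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous isothermal plasma of ions ($\al=i$) and electrons ($\al=e$) on the line is governed by the Navier-Stokes-Poisson (NSP) system
\begin{equation}\label{NSP2}
\left\{\begin{aligned}
&\pa_tn_\al+\pa_x(n_\al u_\al)=0,\\
&m_\al n_\al(\pa_tu_\al+u_\al\pa_xu_\al)+T_\al\pa_xn_\al-q_\al n_\al\pa_x\phi=\mu_\al\pa_x^2u_\al,\\
&\pa_x^2\phi=n_i-n_e,\qquad t>0,\ x\in\R.
\end{aligned}\right.
\end{equation}
The unknowns are the densities $n_\al>0$, the velocities $u_\al$ and the potential $\phi$. The charges are $q_i=1$ and $q_e=-1$. The masses $m_\al$, temperatures $T_\al$ and viscosities $\mu_\al$ are positive constants. We prescribe
\begin{equation}\label{data}
[n_\al,u_\al](0,x)=[n_{\al0},u_{\al0}](x)\longrightarrow[n_\pm,u_\pm]\quad\text{as }x\to\pm\infty.
\end{equation}

If the viscosities are dropped and the two species move together with a common density, one arrives at the quasineutral Euler system
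\begin{equation}\label{Euler}
\pa_tn+\pa_x(nu)=0,\qquad n(\pa_tu+u\pa_xu)+c^2\pa_xn=0,\qquad\phi=b\ln n,
\end{equation}
where
\begin{equation}\label{cb}
c=\sqrt{\frac{T_i+T_e}{m_i+m_e}},\qquad b=\frac{T_im_e-T_em_i}{m_i+m_e}.
\end{equation}
We assume that the far fields lie on a $2$-rarefaction curve:
\begin{equation}\label{R2}
n_+>n_->0,\qquad u_+-u_-=c\ln(n_+/n_-),\qquad\phi_\pm=b\ln n_\pm.
\end{equation}
The Riemann problem for \eqref{Euler} is then solved by $[n^R,u^R](x/t)$, with
\[
u^R(\xi)=\min\{u_+,\max\{u_-,\xi-c\}\},\qquad n^R=n_-e^{(u^R-u_-)/c}.
\]
The question is whether this wave describes the solutions of \eqref{NSP2} for large time. Its strength is not restricted.

For the compressible Navier-Stokes equations, the stability theory of rarefaction waves goes back to Matsumura-Nishihara \cite{MN86,MN92} and Liu-Xin \cite{LX}. Duan-Yang \cite{DY} studied an outflow problem for \eqref{NSP2} with identical parameters for the two species, so that $b=0$. The theorems reproved here are due to Duan-Liu \cite[Theorems 2.1 and 3.1]{DL}. They cover general masses and temperatures, as well as the one-fluid model in which $n_e=e^{-\phi}$. Later work treats heat conduction \cite{DLYZ}, boundary layers \cite{YZZ}, large perturbations of weak rarefaction waves \cite{ZZZ}, and composite waves \cite{Sh,BSX,GSW}.

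In \cite{DL} the work of the electric force in the one-fluid model is estimated by expanding $e^{-\phi}$ to third order, finding cancellations among the resulting terms, and bounding the time derivative of the potential. Three levels of energy estimates are then closed together by smallness and Gronwall's inequality. The two-fluid model requires a second computation. Our proof rests instead on three observations.

First, the one-fluid model is exactly \eqref{NSP2} with $m_e=\mu_e=0$, once $u_e$ is defined through Amp\`ere's law. The electric work therefore cancels against the field energy in both models, and no expansion is needed.

Second, the quantity $z=\pa_xn/n^2$, formed from the full density \emph{without subtracting the wave}, obeys the exact equation $(\pa_t+u\pa_x)z=-\pa_x^2u/n$. Adding a quadratic form in $z$ and the velocity to the relative energy gives one identity, \eqref{identity}, which dissipates the first derivatives of all unknowns. Every term on its right side carries a derivative of the wave, and all but one are covered by the single inequality \eqref{rule}. The second derivative of the velocity does not appear, and it is estimated afterwards.

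Third, the remaining term, a weighted square of the electric field, is harmless for Boltzmann electrons. For two fluids it can be recovered from the momentum equation of the lighter species alone, written in a form which has no viscous term.

Several ingredients are borrowed. The variable $z$ goes back to Kanel' \cite{Ka}. Our quadratic form is a version of the $\ka$-entropy of Bresch-Desjardins-Zatorska \cite{BDZ}; see also \cite{BNV}. Relative entropy for massless electrons was used by Han-Kwan \cite{HK}. Alves-Tzavaras \cite{AT} combined a two-fluid relative energy with the same definition of $u_e$ to study the zero-electron-mass limit. The sign of $(n_i-n_e)\ln(n_i/n_e)$ is exploited in \cite{ZZ,ZZZ}. The smooth wave follows \cite{MN86}, and the idea of testing momentum equations with the weighted field is taken from \cite{DL}. What we contribute is the combination that makes the proof short. No estimate from these papers is assumed.

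Section 2 treats the one-fluid model by computations that are valid for both models. Section 3 supplies the one additional estimate needed for two fluids. Local existence is proved in the appendix.

\medskip
\noindent{\it Notations.} We write $\int$ for $\int_\R dx$ and $\|\cdot\|$ for the $L^2(\R)$ norm. Subscripts $t$ and $x$ denote derivatives. The positive constants $C$ and $\la$, and those implicit in $\sim$, depend only on the physical parameters and the far fields. For scalar or vector valued $f\in H^1$ we use
\begin{equation}\label{sob}
\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|\le\tfrac12\|f\|_{H^1}^2.
\end{equation}

\section{One-fluid case}

Under the Boltzmann relation the ions satisfy
\begin{equation}\label{NSP1}
\left\{\begin{aligned}
&n_t+(nu)_x=0,\\
&n(u_t+uu_x)+An_x-n\phi_x=u_{xx},\\
&\phi_{xx}=n-e^{-\phi},
\end{aligned}\right.
\end{equation}
with $A>0$, initial data $[n_0,u_0]$, and $\phi(t,\pm\infty)=\phi_\pm$. Put $n_i=n$, $u_i=u$, $n_e=e^{-\phi}$, and \emph{define} $u_e$ by Amp\`ere's law
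\begin{equation}\label{ampere}
\phi_{xt}+n_iu_i-n_eu_e=0.
\end{equation}
The $x$-derivative of \eqref{ampere} is the continuity equation for $n_e$, and $n_{e,x}+n_e\phi_x=0$. Hence \eqref{NSP2} holds with
\[
m_i=\mu_i=T_e=1,\qquad T_i=A,\qquad m_e=\mu_e=0,
\]
and \eqref{cb} gives $c=\sqrt{A+1}$, $b=-1$. We keep the general parameters in what follows and call a species \emph{massive} if $m_\al>0$.

\subsection{Approximate rarefaction waves}

For $0<\eps\le1$ let $w$ solve
\[
w_t+ww_x=0,\qquad w(0,x)=w_0(x)=c+\frac{u_++u_-}{2}+\frac{u_+-u_-}{2}\tanh(\eps x),
\]
and set
\[
u^r(t,x)=w(t+1,x)-c,\qquad n^r=n_-e^{(u^r-u_-)/c},\qquad\phi^r=b\ln n^r.
\]
All derivatives of these functions decay exponentially in $x$, locally uniformly in $t$. We abbreviate
\[
a=u^r_x,\qquad h=|a_x|+a^2,\qquad g(t)=\frac{\eps}{1+\eps t}.
\]
Burgers' equation and the relation $T_\al-q_\al b=m_\al c^2$ give
\begin{equation}\label{wave}
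\begin{gathered}
(\ln n^r)_x=a/c,\qquad(\ln n^r)_t+u^r(\ln n^r)_x=-a,\qquad a_t+((u^r+c)a)_x=0,\\
m_\al(u^r_t+u^ru^r_x)+T_\al(\ln n^r)_x=q_\al\phi^r_x.
\end{gathered}
\end{equation}
In particular, $\theta:=-\phi^r_{xt}-u^r\phi^r_{xx}=ba_x+ba^2/c$ satisfies $|\theta|+|\phi^r_{xx}|\le Ch$.

\begin{lemma}\label{lem.wave}
$(i)$ We have $n_-<n^r<n_+$, $0<a\le Cg$, and
\[
\|a\|^2+\|h\|_{L^1}+\|h\|+\|h\|_{L^\infty}\le Cg.
\]
$(ii)$ As $t\to\infty$, $[n^r,u^r](t,x)-[n^R,u^R](x/t)\to0$ uniformly in $x$.
\end{lemma}

\begin{proof}
At $x=y+(t+1)w_0(y)$ we have $u^r+c=w_0(y)$ and
\[
a=\frac{w_0'(y)}{1+(t+1)w_0'(y)},\qquad a_x=\frac{w_0''(y)}{(1+(t+1)w_0'(y))^3}.
\]
Since $0<w_0'\le C\eps$ and $|w_0''|\le2\eps w_0'$, we get $0<a\le Cg$ and $|a_x|\le2\eps a$. Also $\|a\|_{L^1}=u_+-u_-$, and $\|a_x\|_{L^1}=2\|a\|_{L^\infty}$ because $a_x$ changes sign once. This proves $(i)$.

For $(ii)$, note that $x/t=w_0(y)+(y+w_0(y))/t$, and fix $L>\|w_0\|_{L^\infty}$. If $|y|\le L$, then $|u^R(x/t)-u^r|\le2L/t$. If $\pm y>L$, then $u^R(x/t)$ lies between $u^r$ and $u_\pm$, so $|u^R(x/t)-u^r|\le|u_\pm+c-w_0(\pm L)|$. Let $t\to\infty$ and then $L\to\infty$.
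\end{proof}

\subsection{Stability of the rarefaction wave}

Write $[\tn,\tu,\tphi]=[n-n^r,u-u^r,\phi-\phi^r]$, and let $[\tn_0,\tu_0]$ be the initial value of $[\tn,\tu]$. A \emph{solution} on $[0,\tau]$ is required to satisfy
\begin{equation}\label{class}
[\tn,\tu]\in C([0,\tau];H^1),\qquad\tu\in L^2(0,\tau;H^2),\qquad\inf n>0,
\end{equation}
and $\tphi\in C([0,\tau];H^2)$. By Lemma \ref{lem.ell}, $\tphi$ is then $C^1$ in time with values in $H^2$, so $u_e-u^r\in C([0,\tau];H^1)$. No quantitative bound on $u_e$ will be needed.

\begin{theorem}\label{thm1}
Assume \eqref{R2} with $c=\sqrt{A+1}$ and $b=-1$. There exist $\eps_*,C_0>0$ with the following property. If $0<\eps_0\le\eps_*$ and
\[
\|[\tn_0,\tu_0]\|_{H^1}^2+\eps\le\eps_0^2,
\]
then the Cauchy problem for \eqref{NSP1} has a unique global solution. It satisfies
\begin{multline}\label{est1}
\sup_{t\ge0}\|[\tn,\tu,\tphi]\|_{H^1}^2+\int_0^\infty\big\|\sqrt{u^r_x}\,[\tu,\tn_x,\tu_x]\big\|^2dt\\
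+\int_0^\infty\|[\tn_x,\tu_x,\tphi_x,\tphi_{xx},\tu_{xx}]\|^2dt\le C_0\eps_0^{2/3}
\end{multline}
and
\begin{equation}\label{asp1}
\lim_{t\to\infty}\sup_{x\in\R}\big|[n,u,\phi](t,x)-[n^R,u^R,-\ln n^R](x/t)\big|=0.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.1]{DL}, whose exponent $2\sigma/(1+\sigma)$ is realized here with $\sigma=1/2$. We shall work with the variables
\[
\rho_\al=\ln\frac{n_\al}{n^r},\qquad v_\al=u_\al-u^r,\qquad E=\tphi_x,\qquad W=[\rho_i,\rho_e,m_iv_i,m_ev_e,E].
\]
In the one-fluid case $\rho_e=-\tphi$, and the Poisson equation reads
\begin{equation}\label{PB}
-\rho_{e,xx}+n^r(e^{\rho_e}-1)=\tn-\phi^r_{xx}.
\end{equation}

\begin{proposition}\label{prop1}
If a solution of \eqref{NSP1} satisfies $\|W(t)\|_{H^1}\le1$ on $[0,\tau]$, then
\begin{multline}\label{apriori}
\sup_{0\le t\le\tau}\|W\|_{H^1}^2+\int_0^\tau\Big\{\|W_x\|^2+\sum_\al m_\al\big(\|\sqrt a\,v_\al\|^2+\|v_{\al,xx}\|^2\big)\Big\}dt\\
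\le C\big(\|W(0)\|_{H^1}^2+\eps^{1/3}\big).
\end{multline}
\end{proposition}

\subsection{A priori estimate}

\begin{proof}[Proof of Proposition \ref{prop1}]
By \eqref{sob} and the hypothesis,
\begin{equation}\label{basic}
\|W\|_{L^\infty}^2\le\tfrac12,\qquad n_\al\sim1,\qquad\|W\|_{L^\infty}+\|W_x\|\le2\|W_x\|^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 1.} {\it The energy identity.}

Consider one species and drop the index $\al$. Put
\[
D=\pa_t+u\pa_x,\qquad z=\frac{n_x}{n^2}=\frac{\rho_x+a/c}{n},\qquad F=qE-T\rho_x-mav.
\]
The continuity equation gives $\frac{d}{dt}\int nf=\int nDf$ and $D(f_x/n)=(Df)_x/n$. Take $f=\ln n$ in the second formula, and subtract \eqref{wave} from \eqref{NSP2}. We obtain
\begin{equation}\label{pert}
D\rho=-v_x-\frac{av}{c},\qquad mDv=F+\frac{\mu u_{xx}}{n},\qquad Dz=-\frac{u_{xx}}{n}.
\end{equation}
Fix $\ka>0$ with $2\ka m_\al\le\mu_\al$ for both species, and define
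\[
\eta=\frac m2v^2+\ka\Big(mvz+\frac\mu2z^2\Big),\qquad H=n\rho-n+n^r.
\]
Since $D(mv+\mu z)=F$, equations \eqref{pert} and \eqref{wave} give
\begin{equation}\label{local}
nD\eta=(nv+\ka nz)F+(\mu-\ka m)vu_{xx},\qquad H_t+(u^rH)_x=-\rho(nv)_x.
\end{equation}
For the massless species the first identity is $0=0$, and the equation for $z$ is not used. For a massive species the chain rule for $z$ is justified by mollification in $x$ and Friedrichs' commutator lemma, because $u_x\in L^2(0,\tau;H^1)$.

Integrate \eqref{local}, using $nz=\rho_x+a/c$ and $u_{xx}=v_{xx}+a_x$. The terms $Tnv\rho_x$ cancel, and we find
\begin{multline}\label{species}
\frac{d}{dt}\int(n\eta+TH)+\int\big\{mnav^2+(\mu-\ka m)v_x^2+\ka T\rho_x^2\big\}\\
=\int qE\Big(nv+\ka\rho_x+\frac{\ka a}{c}\Big)+\int S,
\end{multline}
where
\[
S=(\mu-\ka m)a_xv+\frac{\ka T}{c}a_x\rho-\ka mav\Big(\rho_x+\frac ac\Big).
\]

For the field, the Poisson equation and \eqref{ampere} give
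\begin{equation}\label{field}
E_x=n_i-n_e-\phi^r_{xx},\qquad E_t+u^rE_x=n_ev_e-n_iv_i+\theta.
\end{equation}
Multiply the second equation by $E$, integrate, and add \eqref{species} for both species. The work $\int E(n_iv_i-n_ev_e)$ cancels. The terms $\ka q_\al Ea/c$ also cancel, because $q_i+q_e=0$. In $\ka\int E(\rho_i-\rho_e)_x$ we integrate by parts and use the first equation of \eqref{field}. With
\[
\CE=\sum_\al\int(n_\al\eta_\al+T_\al H_\al)+\frac12\|E\|^2,\qquad\CG=\sum_\al\int m_\al n_\al av_\al^2,
\]
the result is
\begin{multline}\label{identity}
\frac{d\CE}{dt}+\CG+\sum_\al\big\{(\mu_\al-\ka m_\al)\|v_{\al,x}\|^2+\ka T_\al\|\rho_{\al,x}\|^2\big\}+\ka\int(n_i-n_e)(\rho_i-\rho_e)\\
=\frac12\int aE^2+\int\big\{S_i+S_e+\theta E+\ka\phi^r_{xx}(\rho_i-\rho_e)\big\}.
\end{multline}

\medskip
\noindent{\bf Step 2.} {\it The remainder.}

Let $R=g\|W_x\|^{1/2}+g^2$. Lemma \ref{lem.wave} and \eqref{basic} give
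\begin{equation}\label{rule}
\int\big(h|W|+a|W||W_x|+h^2\big)\le CR.
\end{equation}
Since $\mu_\al=0$ whenever $m_\al=0$, this bounds the last integral in \eqref{identity}. On the left side of \eqref{identity} we have $\mu_\al-\ka m_\al\ge\ka m_\al$ and
\[
(n_i-n_e)(\rho_i-\rho_e)\ge\la(n_i-n_e)^2\ge\tfrac\la2E_x^2-Ch^2.
\]
Therefore
\begin{equation}\label{common}
\frac{d\CE}{dt}+\CG+\la\|W_x\|^2\le\frac12\int aE^2+CR.
\end{equation}
In the one-fluid case $E=-\rho_{e,x}$, so $\int aE^2\le CR$ by \eqref{rule}. Thus
\begin{equation}\label{key}
\frac{d}{dt}(\CE+\CK)+\frac14\CG+\la\|W_x\|^2\le CR,\qquad|\CK|\le C\eps,
\end{equation}
holds with $\CK=0$. The corrector $\CK$ is allowed for the sake of Section 3.

\medskip
\noindent{\bf Step 3.} {\it Time integration and dissipation of $v_{xx}$.}

By Young's inequality, $CR\le\frac\la2\|W_x\|^2+C'g^{4/3}$, and $\int_0^\infty g^{4/3}dt=3\eps^{1/3}$. Next, $H=n^r(\rho e^\rho-e^\rho+1)\sim\rho^2$ and $2\eta=m(v+\ka z)^2+\ka(\mu-\ka m)z^2$, so
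\[
\CE\sim\|W\|^2+\sum_\al\mu_\al\|z_\al\|^2.
\]
Recall that $\rho_x=nz-a/c$ with $\|a\|^2\le C\eps$, and that $\rho_x=-E$ for a massless species. Together with the first equation of \eqref{field}, this gives
\[
\CE+\eps\sim\|W\|^2+\|[\rho_i,\rho_e,E]_x\|^2+\eps.
\]
Integrating \eqref{key} now yields
\begin{equation}\label{low}
\sup_{0\le t\le\tau}\big(\|W\|^2+\|[\rho_i,\rho_e,E]_x\|^2\big)+\int_0^\tau\big(\CG+\|W_x\|^2\big)dt\le C\big(\|W(0)\|_{H^1}^2+\eps^{1/3}\big).
\end{equation}
Finally, for a massive species, multiply the second equation of \eqref{pert} by $-v_{xx}$:
\[
\frac m2\frac{d}{dt}\|v_x\|^2+\int\frac{\mu v_{xx}^2}{n}=\int qE_xv_x+\int v_{xx}\Big(T\rho_x+mav+muv_x-\frac{\mu a_x}{n}\Big).
\]
As $u$ is bounded, the right side is at most $\frac12\int\mu v_{xx}^2/n+C(\|W_x\|^2+g^2)$. Integrating in time and using \eqref{low} proves \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
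For small $\eps_*$, Lemma \ref{lem.ell} applied to \eqref{PB} gives $\|\rho_e(0)\|_{H^2}\le C\eps_0$. Hence $\|W(0)\|_{H^1}\le C\eps_0$, and the right side of \eqref{apriori} is at most $C\eps_0^{2/3}$. Let $\delta<1$ be the constant of Lemma \ref{lem.loc}. Choose $\eps_*$ so small that $\eps$ and $\|W(0)\|_{H^1}$ are at most $\delta$ and $C\eps_0^{2/3}\le\delta^2$. By continuity and \eqref{apriori}, $\|W\|_{H^1}$ cannot reach $1$, and so it stays at most $\delta$. Thus Lemma \ref{lem.loc} applies at every time. The solution is global and unique, and \eqref{apriori} holds with $\tau=\infty$. Estimate \eqref{est1} follows from
\[
\tn=n^r(e^{\rho_i}-1),\qquad\tn_x=n\rho_{i,x}+a\tn/c,\qquad a\le Cg,\qquad\int_0^\infty g^2dt=\eps.
\]

Let $f=[\rho,v]$ for a massive species. By \eqref{pert}, $\|f_t\|\le C(1+\|v_{xx}\|)$, so $t\mapsto f(t)$ is uniformly continuous in $L^2$. It is bounded in $H^1$, so by \eqref{sob} it is also uniformly continuous in $L^\infty$. Since $\|f\|_{L^\infty}^4\le C\|W_x\|^2$ is integrable in time, we conclude that $\|f\|_{L^\infty}\to0$. Evaluating \eqref{PB} at a positive maximum or a negative minimum of $\rho_e$ gives
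\[
n_-\|e^{\rho_e}-1\|_{L^\infty}\le\|\tn-\phi^r_{xx}\|_{L^\infty}\to0.
\]
Hence $[\tn,\tu,\tphi]\to0$ uniformly, and Lemma \ref{lem.wave}$(ii)$ gives \eqref{asp1}.
\end{proof}

\section{Two-fluid case}

Now let all $m_\al,T_\al,\mu_\al$ be positive. We use the smooth wave of Section 2.1, with $c$ and $b$ given by \eqref{cb}.

\subsection{Stability of the rarefaction wave}

Set $[\tn_\al,\tu_\al]=[n_\al-n^r,u_\al-u^r]$ and $\tphi=\phi-\phi^r$. The data \eqref{data} are supplemented by $\phi_0$ with $\phi_{0,xx}=n_{i0}-n_{e0}$. A \emph{solution} satisfies \eqref{class} for both species, and $\tphi_x\in C([0,\tau];H^1)$. The function
\[
\phi_x(t)-\phi_{0,x}+\int_0^t(n_iu_i-n_eu_e)\,ds
\]
lies in $L^2$ and has zero $x$-derivative, so it vanishes. Thus \eqref{ampere} holds again.

Only $\phi_x$ enters \eqref{NSP2}, and uniqueness refers to $[n_\al,u_\al,\phi_x]$. The far-field condition is written in \cite{DL} as $\tphi(t,\pm\infty)=0$. We understand it as $\tphi_x\in L^2$, which is the form appearing in the two-fluid estimates and conclusions there. By \eqref{ampere}, holding both limits fixed would impose an extra constraint on the total current, and no such constraint is among the hypotheses.

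\begin{theorem}\label{thm2}
Assume \eqref{cb} and \eqref{R2}. There exist $\eps_*,C_0>0$ with the following property. If $0<\eps_0\le\eps_*$ and
\[
\sum_\al\|[\tn_{\al0},\tu_{\al0}]\|_{H^1}^2+\|\tphi_{0,x}\|^2+\eps\le\eps_0^2,
\]
then the Cauchy problem for \eqref{NSP2} has a unique global solution. It satisfies
\begin{multline}\label{est2}
\sup_{t\ge0}\Big\{\sum_\al\|[\tn_\al,\tu_\al]\|_{H^1}^2+\|\tphi_x\|_{H^1}^2\Big\}+\sum_\al\int_0^\infty\big\|\sqrt{u^r_x}\,[\tu_\al,\tn_{\al,x},\tu_{\al,x}]\big\|^2dt\\
+\int_0^\infty\Big\{\sum_\al\|[\tn_{\al,x},\tu_{\al,x},\tu_{\al,xx}]\|^2+\|\tphi_{xx}\|^2\Big\}dt\le C_0\eps_0^{2/3}
\end{multline}
and, for $\al=i,e$,
\begin{equation}\label{asp2}
\lim_{t\to\infty}\sup_{x\in\R}\Big\{\big|[n_\al,u_\al](t,x)-[n^R,u^R](x/t)\big|+\big|\pa_x(\phi-b\ln n^r)(t,x)\big|\Big\}=0.
\end{equation}
\end{theorem}

This is \cite[Theorem 3.1]{DL} with $\sigma=1/2$. The proof given there takes $\mu_i=\mu_e=1$, which we do not require.

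\begin{proposition}\label{prop2}
If a solution of \eqref{NSP2} satisfies $\|W(t)\|_{H^1}\le1$ on $[0,\tau]$, then \eqref{apriori} holds.
\end{proposition}

\subsection{A priori estimate}

\begin{proof}[Proof of Proposition \ref{prop2}]
The derivation of \eqref{common}, and the passage from \eqref{key} to \eqref{apriori}, apply to two fluids as written. It therefore suffices to find $\CK$ such that
\begin{equation}\label{goal}
\frac{d\CK}{dt}+\frac12\int aE^2\le\frac34\CG+CR,\qquad|\CK|\le C\eps.
\end{equation}
Exchanging the species and changing the sign of $\phi$ if necessary, we may assume $m_e\le m_i$. Set
\[
p=m_ev_e+\mu_ez_e,\qquad\CK=\frac12\int apE.
\]
Since $\|p\|\le C$, we have $|\CK|\le C\eps$. With $D=\pa_t+u_e\pa_x$, equations \eqref{pert}, \eqref{field} and \eqref{wave} give
\begin{gather*}
Dp=-E-T_e\rho_{e,x}-m_eav_e,\qquad DE=n_ev_e-n_iv_i+v_eE_x+\theta,\\
a_t+(u_ea)_x=((v_e-c)a)_x.
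\end{gather*}
Consequently,
\begin{equation}\label{cross}
2\frac{d\CK}{dt}+\int aE^2=\int m_eav_e(n_ev_e-n_iv_i)+I_1+I_2,
\end{equation}
where
\begin{align*}
I_1&=\int a\big\{\mu_ez_e(n_ev_e-n_iv_i)-E(T_e\rho_{e,x}+m_eav_e)\big\},\\
I_2&=\int p\big\{a(v_eE)_x+a\theta+(v_e-c)a_xE\big\}.
\end{align*}
As $|z_e|\le C(|W_x|+a)$, inequality \eqref{rule} gives $|I_1|\le CR$. By Cauchy-Schwarz and \eqref{basic},
\[
|I_2|\le C\big(g\|W_x\|+g\|h\|+\|h\|\,\|W\|_{L^\infty}\big)\le CR.
\]
Finally, \eqref{basic} implies $|\rho_i-\rho_e|\le1$, so $n_i\le3n_e$. Together with $m_e\le m_i$, this gives
\[
m_en_i|v_iv_e|\le m_en_i\big(\tfrac16v_e^2+\tfrac32v_i^2\big)\le\tfrac12m_en_ev_e^2+\tfrac32m_in_iv_i^2.
\]
The first integral on the right of \eqref{cross} is thus at most $\frac32\CG$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first equation of \eqref{field} gives $\|E_x(0)\|\le C\eps_0$, so $\|W(0)\|_{H^1}\le C\eps_0$. Global existence, uniqueness and \eqref{est2} follow from Proposition \ref{prop2} exactly as in the proof of Theorem \ref{thm1}. Both species are now massive, and $\|E_t\|\le C$ by \eqref{field}. The uniform continuity argument in that proof therefore applies to $f=W$ and gives $\|W\|_{L^\infty}\to0$. With Lemma \ref{lem.wave}$(ii)$, this is \eqref{asp2}.
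\end{proof}

\section{Appendix}

For completeness we prove the two routine facts used above.

\begin{lemma}\label{lem.ell}
The equation $-\psi_{xx}+n^r(e^\psi-1)=f$ has at most one solution vanishing at $x=\pm\infty$. For $f$ in a small ball of $L^2$, it has a solution with $\|\psi\|_{H^2}\le C\|f\|$, and $f\mapsto\psi$ is Lipschitz from this ball to $H^2$. The ball and the constants are independent of $t$ and $\eps$. If $\psi\in C([0,\tau];H^2)$ solves the equation with $f\in C^1([0,\tau];L^2)$, then $\psi\in C^1([0,\tau];H^2)$.
\end{lemma}

\begin{proof}
The difference of two solutions has neither a positive maximum nor a negative minimum. The norm of $(-\pa_x^2+n^r)^{-1}:L^2\to H^2$ is bounded in terms of $n_\pm$. Hence
\[
\psi\mapsto(-\pa_x^2+n^r)^{-1}\big(f-n^r(e^\psi-1-\psi)\big)
\]
is a contraction of a small ball of $H^2$, which gives existence and the bounds. The last assertion follows from the implicit function theorem, since $-\pa_x^2+n^re^\psi:H^2\to L^2$ is invertible.
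\end{proof}

\begin{lemma}\label{lem.loc}
For either model there exist $\delta,\tau_0\in(0,1)$ with the following property. Suppose that $\eps\le\delta$, and that data at a time $t_0\ge0$ satisfy the Poisson equation and $\|W(t_0)\|_{H^1}\le\delta$. Then a solution exists on $[t_0,t_0+\tau_0]$, and any two solutions with these data agree for $t$ near $t_0$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $t_0$, so take $t_0=0$. Let $B$ be the set of velocity perturbations $V$ of the massive species with
\[
\sup_{0\le t\le\tau_0}\|V\|_{H^1}^2+\int_0^{\tau_0}\|V_{xx}\|^2dt\le1.
\]
It is complete for the norm $\|V\|_*^2=\sup_t\|V\|^2+\int_0^{\tau_0}\|V_x\|^2dt$. Given $V\in B$, put $U=u^r+V$ and solve the linear transport equation
\[
\rho_t+U\rho_x=-V_x-aV/c
\]
for each massive species. Since $\int_0^{\tau_0}\|V\|_{H^2}dt\le C\sqrt{\tau_0}$, we have $\rho\in C([0,\tau_0];H^1)$ and $\|\rho\|_{H^1}\le2\delta$ for small $\tau_0$. Set $n=n^re^\rho$. For one fluid, define $E$ by \eqref{PB} and Lemma \ref{lem.ell}. For two fluids, define it by \eqref{ampere} with velocities $U_\al$; this preserves the Poisson equation. In both cases $\|E\|\le C$. Then solve
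\[
mv_t-\frac{\mu v_{xx}}{n}=qE-T\rho_x-maV-mUV_x+\frac{\mu a_x}{n}
\]
with the given initial velocity. The right side is bounded in $L^2$, so testing with $v-v_{xx}$ gives
\[
\sup_{0\le t\le\tau_0}\|v\|_{H^1}^2+\int_0^{\tau_0}\|v_{xx}\|^2dt\le C(\delta^2+\tau_0)\le1.
\]
The same linear estimate gives solvability, with $v\in C([0,\tau_0];H^1)$, by the method of continuity starting from the heat equation. Thus $V\mapsto v$ maps $B$ to itself.

Let a hat denote the difference of the quantities built from two elements of $B$. The $L^2$ estimate for the transport equation and the definition of $E$ give
\[
\sup_t\|[\widehat\rho,\widehat E]\|\le C\sqrt{\tau_0}\,\|\widehat V\|_*.
\]
Test the difference of the parabolic equations with $\widehat v$, and integrate by parts in the terms containing $\widehat v_{xx}$ and $\widehat\rho_x$. If $v$ denotes one of the two images, \eqref{sob} gives
\begin{multline*}
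\frac{d}{dt}\|\widehat v\|^2+\la\|\widehat v_x\|^2\le C\|\widehat v\|^{1/2}\|\widehat v_x\|^{3/2}+C\|\widehat V\|_{H^1}\|\widehat v\|\\
+C(1+\|v_{xx}\|)\,\|[\widehat\rho,\widehat E]\|\,\|\widehat v\|_{H^1}.
\end{multline*}
Hence
\[
\|\widehat v\|_*^2\le C\tau_0^{1/4}\|\widehat v\|_*^2+C\sqrt{\tau_0}\,\|\widehat V\|_*\|\widehat v\|_*,
\]
and the map is a contraction for small $\tau_0$. Its fixed point is a solution. Any solution with the same data belongs to $B$ on a possibly shorter interval and is a fixed point there, which gives uniqueness.
\end{proof}

\end{document}
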